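# Counting connected graphs to all orders, and in every dense expander

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bender, Canfield and McKay found the asymptotic number of connected graphs with $n$ vertices and $n+k$ edges, and van der Hofstad and Spencer reproved their formula probabilistically. We strengthen it in two directions. First, we give a complete asymptotic expansion that is uniform over all $k\ge1$. It shows that the relative error of the Bender–Canfield–McKay formula is $O((nk)^{-1/2})$, and that this is sharp. Second, we find the asymptotic number of connected spanning subgraphs with $n+k$ edges of any dense expander, whenever $k\to\infty$. In particular, we count connected bipartite graphs whose parts have comparable sizes.

## 1. Introduction

Let $c(n,m)$ be the number of connected simple graphs with $n$ labelled vertices and $m$ edges. Put $k=m-n$, $\nu=m/n$ and $N=\binom n2$. The cases $k=-1,0$ have classical exact formulas, so we take $k\ge1$. Define
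$$s(x)=\frac{\sinh(x/2)}{x/2},\quad a(x)=\frac{x}{e^x-1},\quad b(x)=a(x)+x,\quad \mu=\frac{a+b}2,\quad v=\mu-ab .$$
With $\partial=x\,d/dx$ we have $\partial a=a-ab$, $\partial b=b-ab$, $\partial\log s=\mu-1$ and $\partial\mu=v$. For $x>0$,
$$1-a\asymp\min(x,1),\qquad \mu-1\asymp v\asymp x\min(x,1).$$

Let $\lambda>0$ solve $\mu(\lambda)=\nu$, and put $y=\tanh(\lambda/2)=\lambda/(2\nu)$. Then $k/n=y^2/3+y^4/5+\cdots$, so $y\le\min(1,\sqrt{3k/n})$. Set
$$M=\binom Nm\frac{(2\sinh(\lambda/2))^n}{(ey)^m}\,(1-a(\lambda))\,e^{(1+\nu)a(\lambda)}\sqrt{\frac{\nu}{v(\lambda)}},\qquad r(n,k)=\frac{c(n,m)}{M}.$$

### Known results

Bender, Canfield and McKay [BCM] proved that $r(n,k)\sim w_k$ uniformly in $k$, for certain constants $w_k\to1$. Their relative error is $O(k^{1/16}n^{-9/50})$. Pittel and Wormald [PW] gave a second proof for $k\to\infty$, with an improved error term. Van der Hofstad and Spencer [HS] gave a third proof for $k\to\infty$, with error $o(1)$.

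Complete expansions are known in three separate ranges:

- fixed $k$ (Flajolet, Salvy and Schaeffer [FSS]; see also Briggs [Br]);
- $k/n$ tending to a positive constant (de Panafieu [dP]);
- above the connectivity threshold (Wright [W70]).

I know of no complete expansion in the ranges between these.

Less is known when the complete graph is replaced by another host graph. For fixed excess there are asymptotic formulas for bipartite graphs (Clancy [Cl]) and for kernel-weighted graphs (Hu and Sun [HuS]). For linear excess, Andreis and Veshaj [AV] counted connected bipartite and multitype graphs up to a factor $e^{o(n)}$, and left the asymptotic formula open.

The probability of connectivity under sparse percolation is known asymptotically for complete graphs (Stepanov [St]) and, in several regimes, for complete bipartite graphs (Chinyaev [Ch]). For multitype graphs it is known up to $e^{o(n)}$ [AKLP].

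### New results

**Theorem 1.** There are numbers $w_i(k)$ and functions $f_0=1,f_1,f_2,\dots$ of $y$, bounded and analytic on $[0,1)$, with the following property. Write $f_{j,i}=[y^i]f_j$. For all fixed $I,J\ge0$, uniformly in $n$ and $1\le k\le N-n$,
$$r(n,k)=\sum_{j<J}\frac{f_j(y)}{k^j}+\sum_{i<I}\Big(w_i(k)-\sum_{j<J}\frac{f_{j,i}}{k^j}\Big)y^i+O\Big(\frac{y^I}{k^J}\Big).$$
Each $f_j$ is a rational function of $\lambda$ and $e^\lambda$. The function $f_1$ is given by (3.4), and $f_1=-\frac14+\frac7{12}y+O(y^2)$.

The proof gives finite procedures for computing every $f_j$ and $w_i(k)$. The choice $I=0$ gives an expansion in $1/k$ over the whole range. The choice $I=J$ gives error $O((nk)^{-J/2})$ for all $k$ at once.

Letting $n\to\infty$ with $k$ fixed shows that $w_0(k)=w_k$. The choice $(I,J)=(1,2)$ then gives
$$r(n,k)=w_k+\frac{f_1(y)+1/4}{k}+O(y/k^2).$$
This determines the true error in the formula of [BCM].

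**Corollary 2.** Uniformly for $1\le k\le N-n$,
$$c(n,m)=w_kM\Big(1+O\big(\min\{(nk)^{-1/2},k^{-1}\}\big)\Big).$$
If $k\to\infty$ and $k=o(n)$, the relative error is asymptotic to $7/(4\sqrt{3nk})$.

Call a graph $H$ on an $n$-set $V$ a *$\gamma$-expander* if $e(S,V\setminus S)\ge\gamma|S||V\setminus S|$ for all $S\subseteq V$. Let $d_u$ be its degrees, $P$ the transition matrix of its simple random walk, and $c_H(m)$ its number of connected spanning subgraphs with $m$ edges. Put
$$\Delta(t)=\det\big(\mathrm{Id}-\operatorname{diag}(a(td_u))\,P\big).$$

**Theorem 3.** Fix $\gamma>0$, and let $H$ range over $\gamma$-expanders with $n\to\infty$.

(i) Keep each edge independently with probability $1-e^{-t}$, where $tn^{3/2}\to\infty$. The resulting graph is connected with probability
$$(1+o(1))\,\Delta(t)\prod_u(1-e^{-td_u}).$$

(ii) Let $m-n\to\infty$ and $m=o(n^{4/3})$, and let $t>0$ solve $\sum_u\mu(td_u)=m$. Then
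$$c_H(m)\sim\frac{\Delta(t)\,e^{-mt/2}}{t^m\sqrt{2\pi\sum_uv(td_u)}}\prod_u2\sinh(td_u/2).$$

Larger $m$ is trivial. A uniformly random $m$-edge subgraph misses a given cut whose smaller side has $i$ vertices with probability at most $e^{-\gamma\nu i}$. Hence
$$1-c_H(m)\Big/\binom{e(H)}m\le\sum_{i\ge1}(ne^{-\gamma\nu})^i.\tag{1.1}$$

The case $H=K_n$ is the enumeration theorem of [HS]. The graph $K_{n_1,n_2}$ is an $(n_1n_2/n^2)$-expander, and for it the matrix $\operatorname{diag}(a(td_u))P$ has rank two. This gives the following.

**Corollary 4.** Let $n_1\asymp n_2$, $n=n_1+n_2$, $m-n\to\infty$ and $m=o(n^{4/3})$. Let $t>0$ solve $n_1\mu(n_2t)+n_2\mu(n_1t)=m$. The number of connected bipartite graphs with $m$ edges on given parts of sizes $n_1,n_2$ is asymptotic to
$$\frac{\big(1-a(n_1t)a(n_2t)\big)\,e^{-mt/2}\,(2\sinh\frac{n_2t}2)^{n_1}(2\sinh\frac{n_1t}2)^{n_2}}{t^m\sqrt{2\pi\big(n_1v(n_2t)+n_2v(n_1t)\big)}}.$$

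Sections 2–4 prove Theorem 1. Section 5 proves Theorem 3 and is independent of them.

### Conventions

The letters $c,C$ denote positive constants that may change from line to line. We write $F\preceq G$ if every coefficient of $F$ is bounded in modulus by the corresponding coefficient of $G$.

Put $C_H(w)=\sum_mc_H(m)w^m$. Then $C_H(w)=w^{n-1}U_H(1+w)$, where $U_H(q)$ is the Tutte polynomial of $H$ at $(1,q)$. In particular, $U_H$ has nonnegative coefficients.

Let $t=t_0e^{i\varphi}$ with $0<t_0<1$. Cauchy's formula with $w=e^t-1=te^{t/2}s(t)$ gives
$$c_H(m)=\frac1{2\pi}\int_{-\pi}^{\pi}C_H(e^t-1)\,t^{-m}e^{-(m-1)t/2}s(t)^{-m-1}\,d\varphi.\tag{1.2}$$
The modulus of the integrand is at most
$$|te^t|\,|e^t-1|^{-k-2}\,U_H(e^{\operatorname{Re}t}),\tag{1.3}$$
with equality at $\varphi=0$.

## 2. An exact formula

Write $C_n=C_{K_n}$ and $\beta_n=n^ne^{-n}/n!\le1$. Define formal power series $A,B,D$ in $z$ by $B_0=1$, $A_0=D_0=0$ and, for $n\ge1$,
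$$B_n(t)=\beta_ns(nt)^n,\qquad A_n(t)=b(nt)B_n(t),\qquad D_n(t)=\frac{t^{1-n}e^{nt/2}C_n(e^t-1)}{e^n(n-1)!}.$$
Put $\rho=1/B$ and $\sigma=(1-D)\rho$. A subscript denotes a coefficient in $z$.

Let $T=ze^{T-1}$ be the rescaled tree function, and put $Y=1-T$ and $\theta=z\,d/dz$. Classically,
$$\sum_{n\ge0}\beta_nz^n=\frac1Y,\qquad\theta Y^{-p}=p\,(Y^{-p-2}-Y^{-p-1}).\tag{2.1}$$
The *order* of a Laurent polynomial in $Y$ is its lowest exponent. Applying $\theta$ lowers the order by at most 2.

**Lemma 5.**

(a) $A=DB$, $D\preceq A$ and $\rho\preceq B$.

(b) For $n\ge1$,
$$D_n=\sum_{i<n/2}\rho_i\Big(A_{n-i}-\sum_{j\le n/2}D_jB_{n-i-j}\Big).\tag{2.2}$$

(c) $[t^r]\rho$ and $[t^r]\sigma$ are Laurent polynomials in $Y$, of order at least $1-3r$ and $2-3r$ respectively.

The identity $A=DB$ is of Abel type. It amounts to decomposing the walk of [HS] at its first zero; see Ráth [Ra] for related identities. The splitting in (b) is in the spirit of Bender [Be].

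*Proof.* (a) Let $\mathcal G(z,t)=\sum_ne^{tn^2/2}z^n/n!$. By the exponential formula,
$$\log\mathcal G=\sum_{n\ge1}e^{nt/2}C_n(e^t-1)\frac{z^n}{n!},$$
which has nonnegative coefficients in $z$ and $t$. Since $j^2-(n-j)^2=nj-n(n-j)$, the binomial theorem gives
$$n![z^n]\,\mathcal G(z,t)\mathcal G(-z,-t)=(2\sinh\tfrac{nt}2)^n,$$
$$n![z^n]\,(\theta\mathcal G)(z,t)\,\mathcal G(-z,-t)=ne^{nt/2}(2\sinh\tfrac{nt}2)^{n-1}.$$
Replace $z$ by $z/(et)$. The two products become $B$ and $A/t$, and their quotient $\theta\log\mathcal G$ becomes $D/t$. So $A=DB$. Both $D$ and $B$ have nonnegative coefficients, so $D\preceq A$.

The series $\log\mathcal G(z,t)+\log\mathcal G(-z,-t)$ is twice the even part of $\log\mathcal G$. Hence $\log B$ has nonnegative coefficients, and $\rho=e^{-\log B}\preceq B$.

(b) Let $D^-=\sum_{j\le n/2}D_jz^j$ and $\rho^-=\sum_{i<n/2}\rho_iz^i$. The series
$$(D-D^-)(\rho-\rho^-)B=D-D^--(A-D^-B)\rho^-$$
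has no term of degree at most $n$. Take the coefficient of $z^n$.

(c) The coefficient $[t^r]s(nt)^n$ is a polynomial in $n$ of degree at most $3r/2$. For $r\ge1$, the coefficient $[t^r](b(nt)-1)s(nt)^n$ is a polynomial of degree at most $(3r-1)/2$.

By (2.1), $[t^r]B$ has order at least $-1-3r$, and $[t^r](B-A)$ has order at least $-3r$. The latter also holds for $r=0$, where the coefficient is 1. Now use $[t^0]B=1/Y$ and $\sigma=(B-A)\rho^2$. ∎

## 3. The expansion for $k\ge n^{1/9}$

Put $\Lambda=\log n$ and $\delta=\min(\lambda,1)$. Fix $K$. Until the last step of this section we assume
$$k\ge n^{1/9},\qquad\lambda\le K\Lambda.\tag{3.1}$$
Then $k\asymp n\lambda\delta$, $n\delta^2\ge cn^{1/9}$ and $\lambda=O(\Lambda\delta)$.

A quantity is *negligible* if it is $O(n^{-C})$ for every $C$. We write $X\approx\sum_jX_j$ if, for every $C$, we have $X-\sum_{j<J}X_j=O(n^{-C})$ uniformly for each sufficiently large fixed $J$.

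Let $\mathcal A$ be the $\mathbb Q$-algebra generated by $x^{\pm1}$, $a$, $1/(1-a)$, $1/\mu$ and $1/v$. It is closed under $\partial$. Its elements are analytic on $(0,\infty)$ and meromorphic at 0. As $x\to+\infty$, each equals a Laurent polynomial in $x$ plus $O(x^Ce^{-x})$.

**Lemma 6.** Let $x=\lambda e^{i\varphi}$ with $|\varphi|\le\varphi_0:=\Lambda^2/\sqrt k$. Then
$$\Theta_n(x):=\frac{D_n(x/n)}{xB_n(x/n)}\approx\sum_{j\ge0}\frac{h_j(x)}{n^j},$$
where $h_j\in\mathcal A$ and $h_j(x)=O(x^{1-2j})$ as $x\to0$. Moreover,
$$h_0=1-a,\qquad h_1=-\frac{ax}{2(1-a)^2}.$$

*Proof.* Put $g(x)=x\log s(x)$. Direct calculation gives
$$\zeta:=e^{-g'(x)}=ae^{1-a},\qquad xg''(x)=(1-a)(b-1).$$
On the disc $|x-\lambda|\le\lambda/2$ we have $g''=O(\delta)$, and $\partial^2\log s$ and $\partial^3\log s$ are $O(\lambda\delta)$. Also $g'(\lambda)\ge\nu-1\ge c\lambda\delta$. On our arc it follows that
$$|\zeta|\le e^{-c\delta^2},\qquad |s(x)|^n\ge s(\lambda)^ne^{-C\Lambda^4}.$$
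We have $T(\zeta)=a(x)$ for positive $x$, because $0<a<1$. By analytic continuation this holds on the arc.

*Step 1: truncation.* Give the terms $\rho_iA_{n-i}$ and $\rho_iD_jB_{n-i-j}$ of (2.2) the index $l=i$ and $l=i+j$ respectively. Since $i,j\le n/2$, Lemma 5(a) bounds each term at $t=x/n$ by
$$b(\lambda)s(\lambda/2)^ls(\lambda)^{n-l}=b(\lambda)s(\lambda)^n\cosh(\lambda/4)^{-l}\le b(\lambda)s(\lambda)^ne^{-c\delta^2l}.$$
So the terms with $l>L:=\Lambda^5/\delta^2$ contribute negligibly to $\Theta_n$. Note that $L=o(n)$.

For $l\le L$, the terms of index $l$ sum to $B_n\zeta^lE_l(1/n)$. Here, with $t=xh$,
$$E_l(h)=\Gamma_l(h)\exp\Big(\frac{g(x-lt)-g(x)+ltg'(x)}t\Big)\Big(\rho_l(t)\big(b(x-lt)-1\big)+\sigma_l(t)\Big),$$
$$\log\Gamma_l(h)=\sum_{0\le i<l}\log(1-ih)-\int_0^l\log(1-uh)\,du .$$
We have used the identity $\Gamma_l(1/n)=\beta_{n-l}/\beta_n$.

*Step 2: Taylor expansion.* Let $h$ be complex with $|h|\le\delta^2\Lambda^{-11}$, and let $l\le L$. Then:

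- $\log\Gamma_l=O(l|h|)=O(1)$;
- the exponent in $E_l$ is $O(l^2|t|\delta)=O(1)$;
- $s(l|t|)^l\le e^{l^3|t|^2/24}=O(1)$, so Lemma 5(a) gives $\rho_l=O(1)$ and $\sigma_l=O(l+1)$.

Thus $E_l$ is analytic and $O(n^2)$ on this disc. The radius exceeds $n^{-9/10}$ for large $n$. Cauchy's estimate therefore gives
$$x\Theta_n(x)\approx\sum_jn^{-j}\sum_{l\le L}\zeta^l[h^j]E_l.$$

*Step 3: the coefficients.* The coefficient $[h^r]\log\Gamma_l$ is a polynomial in $l$ of degree $r$. The exponent in $E_l$ equals
$$\sum_{r\ge2}\frac{(-l)^rh^{r-1}}{r!}\,x^{r-1}g^{(r)}(x),$$
and each $x^{r-1}g^{(r)}$ lies in $\mathbb Q[x,a]$ and is $O(x^2)$ at 0.

Hence the product of the first two factors of $E_l$ is a sum of terms $q(x)l^ph^i$, finitely many for each $i$, with $q\in\mathbb Q[x,a]$ and $q=O(x^{2p-2i})$ at 0. After multiplication by $b(x-lt)-1$, the same holds with $q=O(x^{2p-2i+1})$.

For fixed $r$, the numbers $[t^r]\rho_l$ and $[t^r]\sigma_l$ grow at most polynomially in $l$, by Lemma 5(a). So we may extend the sum over $l$ to infinity with negligible error. The result is a sum of terms
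$$q(x)x^rh^{i+r}\big(\theta^p[t^r]\rho\big)\big|_{T=a}\quad\text{and}\quad q(x)x^rh^{i+r}\big(\theta^p[t^r]\sigma\big)\big|_{T=a}.$$
By Lemma 5(c) and $1-a\sim x/2$, the coefficient of $h^{i+r}$ in either term lies in $\mathcal A$ and is $O(x^{2-2(i+r)})$ at 0. Dividing by $x$ gives the claims about $h_j$.

Finally, modulo $t^2$ we have $\rho=Y$ and $D=T+tT/(2Y^2)$. Put $\Phi=Y(b-T)$, with $b=b(x)$ held fixed. At $T=a$ we get $xh_0=\Phi=x(1-a)$ and
$$xh_1=\tfrac12\theta\Phi+\tfrac12xg''\,\theta^2\Phi-(\partial b)\,\theta Y-\frac{xT}{2Y}=-\frac{ax^2}{2(1-a)^2}.\qquad∎$$

**Proposition 7.** There are functions $f_j$ as described in Theorem 1 such that, for each $J$ and uniformly for $n^{1/9}\le k\le N-n$,
$$r(n,k)=\sum_{j<J}f_j(y)k^{-j}+O(k^{-J}).$$

*Proof.* Assume (3.1), and use (1.2) with $t=x/n$ and $x=\lambda e^{i\varphi}$. For $|\varphi|\le\varphi_0$ the integrand equals
$$n^ms(x)^nx^{-k}e^{-(1+\nu)x/2}\cdot\Theta_n(x)e^{x/(2n)}s(x/n)^{-\nu n-1}.\tag{3.2}$$
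Write $v=v(\lambda)$, and put
$$\psi(x)=(1-a(x))e^{-(1+\nu)x/2},\qquad M_0=\frac{n^ms(\lambda)^n\lambda^{-k}\psi(\lambda)}{\sqrt{2\pi nv}}.$$

*Step 1: $|\varphi|\ge\varphi_0$.* Put $t_1=(\lambda/n)\cos\varphi_0$. Since $D_n\preceq A_n$,
$$U_{K_n}(e^{t_1})\le t_1^{1-n}C_n(e^{t_1}-1)\le n^{n-1}b(\lambda)s(nt_1)^n\le n^{n-1}b(\lambda)s(\lambda)^ne^{-c\Lambda^4}.$$
Also $|e^t-1|^{-k-2}=(n/\lambda)^{k+2}e^{O(\Lambda^2)}$. By (1.3), this part of the integral is at most $M_0e^{O(\Lambda^2)-c\Lambda^4}$.

*Step 2: $|\varphi|\le\varphi_0$.* By Lemma 6,
$$\frac{\Theta_n(x)}{1-a(x)}e^{x/(2n)}s(x/n)^{-\nu n-1}\approx\sum_j\psi_j(x)n^{-j}.$$
Here $\psi_0=1$, and $\psi_j$ is a polynomial in $\nu$ whose coefficients lie in $\mathcal A$ and are $O(x^{-2j})$ at 0.

Put $\tau=(nv)^{-1/2}=O(n^{-1/18})$ and $\varphi=\xi\tau$, so that $\xi=O(\Lambda^2)$. Truncate the last series at a large $J$, and divide (3.2) by $M_0\sqrt{2\pi nv}$. We get $e^{-\xi^2/2}Z(\xi,\tau)$, where $x=\lambda e^{i\xi\tau}$ and
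$$Z(\xi,\tau)=\exp\Big(\frac{\log s(x)-\log s(\lambda)-(\nu-1)i\xi\tau}{v\tau^2}+\frac{\xi^2}2\Big)\frac{\psi(x)}{\psi(\lambda)}\sum_{j<J}\psi_j(x)(v\tau^2)^j.$$

Regard $\tau$ as a free complex variable with $|\tau|\le\Lambda^{-6}$. The exponent is $O(|\xi^3\tau|)=O(1)$, so $Z$ is analytic in $\tau$ and bounded by a power of $\Lambda$. At the actual value of $\tau$, its Taylor polynomial of degree $2J-1$ therefore has error $O(\Lambda^Cn^{-J/9})$.

The coefficient of $\tau^r$ is a polynomial in $i\xi$ with the parity of $r$. Its coefficients are elements of $\mathcal A$ evaluated at $\lambda$. They stay bounded as $\lambda\to0$, because $\partial^p\log s/v$, $\partial^p\psi/\psi$ and $v^j\partial^p\psi_j$ do.

We may extend the integration to all real $\xi$ with negligible error, and then the odd terms vanish. Thus
$$c(n,m)/M_0\approx\sum_je_j(\lambda)(nv)^{-j},$$
where $e_0=1$ and each $e_j\in\mathcal A$ is analytic at 0.

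*Step 3: normalisation.* Apply Stirling's series to $m!$, and expand $\sum_{i<m}\log(1-i/N)$. This gives
$$\log(M_0/M)\approx\sum_{j\ge1}u_j(\nu)n^{-j},\qquad u_1=\tfrac23\nu^3+\nu^2-\tfrac\nu2+\tfrac1{12\nu},\tag{3.3}$$
where the $u_j$ are Laurent polynomials. This holds whenever $1<\nu=O(\Lambda)$, with no lower bound on $k$.

Substitute $1/n=(\nu-1)/k$. We obtain $r(n,k)\approx\sum_jf_jk^{-j}$, where each $f_j\in\mathcal A$ is analytic at 0 and independent of $K$. The terms of first order give
$$\begin{aligned}\frac{f_1}{\nu-1}={}&-\frac{a\lambda}{2(1-a)^3}-\frac{\partial^2\psi}{2v\psi}+\frac{\partial v\,\partial\psi}{2v^2\psi}+\frac{\partial^2v}{8v^2}-\frac{5(\partial v)^2}{24v^3}\\&+\frac\lambda2-\frac{\nu\lambda^2}{24}+u_1(\nu).\end{aligned}\tag{3.4}$$
Here $\nu$ is held fixed when differentiating $\psi$, and everything is evaluated at $\lambda$.

As $\lambda\to0$, the first five terms are, up to $O(1)$,
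$$-\frac4{\lambda^2},\qquad-\frac3{\lambda^2}+\frac{21}{2\lambda},\qquad\frac6{\lambda^2}-\frac7\lambda,\qquad\frac3{\lambda^2},\qquad-\frac5{\lambda^2}.$$
Since $\nu-1=\lambda^2/12+O(\lambda^4)$, we get $f_1=-\frac14+\frac7{12}y+O(y^2)$.

*Step 4: large $\lambda$.* For any $\lambda\ge4\Lambda$, (1.1) and the definition of $M$ give
$$r(n,k)=1+O(ne^{-\lambda/2}).\tag{3.5}$$
Write $f_j=p_j(\lambda)+O(\lambda^Ce^{-\lambda})$ as $\lambda\to\infty$, with $p_j$ a Laurent polynomial. Suppose that $j\ge1$ is least with $p_j\ne0$, and take $m=\lfloor(j+3)n\Lambda\rfloor$. Comparing (3.5) with our expansion gives $p_j(\lambda)=O(\Lambda^C/n)$. This is impossible, since $\lambda\asymp\Lambda$.

So $f_j=O(\lambda^Ce^{-\lambda})$ at infinity for every $j\ge1$. In particular, all the $f_j$ are bounded, which proves the proposition under (3.1).

Now take $K=4J+4$. If $\lambda>K\Lambda$ and $J\ge1$, then both $r(n,k)$ and $\sum_{j<J}f_jk^{-j}$ are $1+O(n^{-2J})=1+O(k^{-J})$. The case $J=0$ follows from $J=1$. ∎

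## 4. Small excess, and the proof of Theorem 1

**Proposition 8.** There are numbers $w_i(k)$ such that, for each $I$ and uniformly for $1\le k\le n^{1/8}$,
$$r(n,k)=\sum_{i<I}w_i(k)y^i+O(n^{-I/8}).$$

*Proof.* Put $h=n^{-1/2}$, so that $k^3h\le n^{-1/8}$. Call $X(n,k)$ *tame* if there are numbers $X_j(k)=O_j(k^{3j})$ such that, for every $I$,
$$X=\sum_{j<I}X_j(k)h^j+O_I((k^3h)^I).$$
Sums and products of tame quantities are tame. So is $e^X$, if $X$ is tame and $X_0=0$. We show that $r$ is tame.

*Step 1: kernels.* We use Wright's decomposition [W77, JKLP]. Pruning trees and suppressing vertices of degree 2 leaves a connected multigraph of minimum degree at least 3. It has $p=2k-d$ vertices and $q=3k-d$ edges, for some $0\le d<2k$.

Suppose it has vertex set $[p]$, edge multiplicities $m_{ij}$, and $\ell$ loops. Its contribution to $F_k=\sum_nc(n,n+k)e^{-n}z^n/n!$ is
$$\frac1{p!\,2^\ell\prod_{i\le j}m_{ij}!}\cdot Y^{-q}\cdot T^{p+2\ell}\prod_{i<j,\ m_{ij}\ge1}T^{m_{ij}-1}(T+m_{ij}Y).$$
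Indeed, each loop needs at least two internal vertices, and at most one edge in each parallel class may remain unsubdivided. As a polynomial in $Y$, the expression following $Y^{-q}$ is $\preceq(1+Y)^{p+2q}\preceq(1+Y)^{8k}$.

Put $\mathcal E_k=(6k-1)!!/((2k)!\,6^{2k})$. By the pairing model, the first factors for a given $d$ sum to at most
$$\frac{(2q-1)!!}{p!}[x^{2q}]\big(e^x-1-x-\tfrac{x^2}2\big)^p\le\frac{(2q-1)!!\,p^d}{p!\,6^p}\le(24k^2)^d\,\mathcal E_k.$$
Here we used $e^x-1-x-x^2/2\preceq x^3e^x/6$. Hence
$$F_k=\mathcal E_k\sum_{i=0}^{10k}\omega_{k,i}Y^{i-3k},\qquad|\omega_{k,i}|\le(32k^2)^i.$$

*Step 2: coefficients.* For integer $p$ put $V_p=h^{p-1}\beta_n^{-1}[z^n]Y^{-p}$. Then $V_0=0$ and $V_1=1$. Also $V_2=h(1+Q(n))$, where $Q$ is Ramanujan's function, and this has a complete asymptotic expansion in nonnegative powers of $h$ [KP, FGKP]. By (2.1),
$$V_p=p\,(V_{p+2}-hV_{p+1}).$$

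For $p\ge1$ let $\gamma_p=\sqrt{2\pi}/(2^{p/2}\Gamma(p/2))$. Then $\gamma_1=1$, $\gamma_{p+2}=\gamma_p/p$ and $\gamma_p\le p\gamma_{p+1}$.

- For $1\le p\le3k$, upward induction gives $V_p=\gamma_p(P_p+\tilde P_pV_2/\gamma_2)$. Here $P_p$ and $\tilde P_p$ are polynomials in $h$, both $\preceq(1+3kh)^p$.
- For $0\le j\le7k$, downward induction shows that $V_{-j}$ is a polynomial in $h$ whose coefficients have absolute sum at most $(14k)^j$.

In both cases $V_{3k-i}/\gamma_{3k}$ has the form $P+\tilde PV_2/\gamma_2$, where the coefficients of $h^j$ in $P$ and $\tilde P$ have modulus at most $(14k)^i(9k^2)^j$. Therefore
$$\frac{c(n,n+k)}{n^{n+(3k-1)/2}\,\mathcal E_k\gamma_{3k}}=\sum_i\omega_{k,i}h^i\frac{V_{3k-i}}{\gamma_{3k}}$$
has the same form, with coefficients of modulus at most $(457k^3)^j$. So it is tame.

*Step 3: comparison with $M$.* Stirling's formula gives $\mathcal E_k\gamma_{3k}\asymp(e/(12k))^{k/2}$. Put $\eta=\sqrt k\,h$. Then $\lambda=\sqrt{12}\,\eta+O(\eta^3)$ is analytic in $\eta$ near 0, and
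$$M_0=\sqrt{\frac3{4\pi}}\Big(\frac e{12k}\Big)^{k/2}n^{n+(3k-1)/2}\exp\big(k\chi(\eta)+\chi_1(\eta)\big),$$
where $\chi$ and $\chi_1$ are analytic and vanish at 0. By (3.3), $M_0/M$ is tame. Hence $r$ is tame.

Finally, $\eta=y/\sqrt3+O(y^3)$ is analytic in $y$ near 0. Substitute $h=\eta/\sqrt k$ and expand in powers of $y$. This adds an error $O(k^{5I/2}y^I)=O((k^3h)^I)$. ∎

**Proof of Theorem 1.** We match the two expansions where they overlap. We first claim that, for all fixed $i$ and $J$,
$$w_i(k)=\sum_{j<J}f_{j,i}k^{-j}+O(k^{-J}).\tag{4.1}$$
Fix $p>J+4i$, let $k$ be large, and take $n=lk^8$ for $l=1,\dots,p$. Propositions 7 and 8 both apply, and $y=y_l\sim\sqrt{3/l}\;k^{-7/2}$. Subtracting the two expansions gives
$$\sum_{q<p}\Big(w_q(k)-\sum_{j<p}f_{j,q}k^{-j}\Big)y_l^q=O(k^{-p})\qquad(1\le l\le p).$$
The Vandermonde matrix of the points $k^{7/2}y_l$ tends to an invertible matrix. So the bracket with $q=i$ is $O(k^{7i/2-p})$, which proves (4.1).

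Now let $\mathcal D$ be $r(n,k)$ minus the two sums in Theorem 1, and let $p$ be a large constant. If $k\ge n^{1/8}$, then Proposition 7 and (4.1) give
$$\mathcal D=\sum_{J\le j<p}k^{-j}\Big(f_j(y)-\sum_{i<I}f_{j,i}y^i\Big)+O(n^{-p/8}).$$
If $k\le n^{1/8}$, then Proposition 8 and Taylor's theorem give
$$\mathcal D=\sum_{I\le i<p}y^i\Big(w_i(k)-\sum_{j<J}f_{j,i}k^{-j}\Big)+O(n^{-p/8}).$$
Both sums are $O(y^Ik^{-J})$: the first because each $f_j$ is bounded and analytic at 0, and the second by (4.1). Since $y\ge cn^{-1/2}$ and $k\le n^2$, the remainders are also $O(y^Ik^{-J})$ once $p>4I+16J$. ∎

## 5. Dense expanders

Notation introduced in this section is local to it. Put $\delta=\min(nt,1)$ and $\kappa=n\delta^2$, so that $\kappa\to\infty$. Until the last paragraph of §5.3 we assume $nt=O(1)$, so that $\delta\asymp nt$.

### 5.1. A random digraph

Call $R\subseteq V$ *large* if $|V\setminus R|\le\lceil n/\sqrt\kappa\rceil$. For such $R$ and large $n$, the graph $H[R]$ is a $(\gamma/2)$-expander. Write $d_S(u)$ for the number of neighbours of $u$ in $S$.

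Define a random multidigraph $\mathbb D_R$ as follows. Give each ordered pair of adjacent vertices of $R$ an independent Poisson$(t)$ number of arcs, and condition on all out-degrees being positive. Equivalently, each $u$ independently sends a Poisson$(td_R(u))$ number of arcs, conditioned to be positive, to independent uniform neighbours in $R$.

Fix $o\in V$. Before the conditioning, the set of vertices that can reach $o$ has the same law as the percolation cluster of $o$. This is because a search from $o$ tests each edge in only one direction (see [McD]). The event that all vertices reach $o$ forces a positive out-degree at every $u\ne o$, and does not depend on the arcs leaving $o$. Hence
$$\Pr(\text{connected})=\mathcal Q\prod_{u\ne o}(1-e^{-td_u}),\qquad\mathcal Q=\Pr(\text{all vertices reach }o\text{ in }\mathbb D_V).$$
The probability $\mathcal Q$ plays the role of $\Pr[\mathrm{TREE}]$ in [HS]. We must show that
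$$\mathcal Q\sim(1-e^{-td_o})\,\Delta.\tag{5.1}$$

Let $P_R$ be the transition matrix of $H[R]$, and put $W_R=\operatorname{diag}(a(td_R(u)))P_R$. Then $W_R(u,w)$ is the probability that $u$ has exactly one arc and that this arc goes to $w$.

A *trap* is a directed cycle all of whose vertices have out-degree 1. Distinct traps are disjoint, so inclusion–exclusion gives
$$\Pr(\mathbb D_R\text{ has no trap inside }S)=\det(\mathrm{Id}-W_R)_{S\times S}.\tag{5.2}$$
This viewpoint is familiar from cycle popping and cluster popping; see [GP].

The entries of $W_R$ are $O(1/n)$, and its row sums are at most $e^{-c\delta}$. Summing the geometric series, $G=(\mathrm{Id}-W_R)^{-1}$ satisfies, entrywise,
$$0\le G-\mathrm{Id}\le C/(n\delta).\tag{5.3}$$

By Cheeger's inequality, $(\mathrm{Id}+P_R)/2$ has spectral gap at least $c$. The rows of $P_R$ have bounded density with respect to the stationary law. By reversibility, there is therefore a constant $L$ such that
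$$P_R\Big(\frac{\mathrm{Id}+P_R}2\Big)^{L-2}P_R\ge\frac cn\quad\text{entrywise}.\tag{5.4}$$
This matrix is a convex combination of $P_R,\dots,P_R^L$, and it contracts $\operatorname{osc}f=\max f-\min f$ by a factor $1-c$. Consequently,
$$\operatorname{osc}f\le C\|(\mathrm{Id}-P_R)f\|_\infty.\tag{5.5}$$

**Lemma 9.** Uniformly over large $R$, we have $\Delta_R:=\det(\mathrm{Id}-W_R)\sim\Delta$. For $S\subseteq R$, the probability that there is no trap inside $R\setminus S$ lies between $\Delta_R$ and $\Delta_Re^{C|S|/(n\delta)}$.

*Proof.* The lower bound follows from (5.2). By Jacobi's identity for complementary minors, the probability equals $\Delta_R\det G_{S\times S}$. The matrix $G$ is diagonally similar to a positive definite symmetric matrix. So Hadamard's inequality and (5.3) give the upper bound.

To compare $\Delta_R$ with $\Delta$, give the vertices of $R$ weight 1 and the other vertices weight $\alpha\in[0,1]$. Let $d_u(\alpha)$ be the total weight of the neighbours of $u$. Let $P(\alpha)$ be the walk on $V$ that chooses neighbours in proportion to their weights. Put $a_u=a(td_u(\alpha))$ and $W=\operatorname{diag}(a_u)P(\alpha)$.

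Then $\det(\mathrm{Id}-W)$ equals $\Delta_R$ at $\alpha=0$ and $\Delta$ at $\alpha=1$. The bound (5.3) holds for $G=(\mathrm{Id}-W)^{-1}$. Also (5.5) holds for $P(\alpha)$, because $\|(P(\alpha)-P_V)f\|_\infty=o(\operatorname{osc}f)$.

Let $f_u$ be column $u$ of $G-\mathrm{Id}$. Since $f_u=We_u+Wf_u$ and $1-a_w=O(\delta)$, we have $\|(\mathrm{Id}-P(\alpha))f_u\|_\infty=O(1/n)$. Hence $\operatorname{osc}f_u=O(1/n)$.

Put $\eta=|V\setminus R|/n$, and let a prime denote $d/d\alpha$. Then $a_u'=O(\delta\eta)$, and each row of $P'$ has sum 0 and absolute sum $O(\eta)$. Both $P$ and $P'$ have zero diagonal, so
$$-\big(\log\det(\mathrm{Id}-W)\big)'=\operatorname{tr}(W'G)=\sum_u\big(a_u'\,(Pf_u)(u)+a_u(P'f_u)(u)\big)=O(\eta)=o(1).\qquad∎$$

We can differentiate in $t$ in the same way. The bounds (5.3) and $(\partial a)(td_u)=O(\delta)$ hold for all $t>0$, and they give
$$t\,\frac d{dt}\log\Delta(t)=O(1)\qquad(t>0).\tag{5.6}$$

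### 5.2. Traps are the only significant obstruction

**Lemma 10.** Let $\omega$ be a large constant, let $R$ be large, and let $X\subseteq R$ satisfy $\omega/\delta\le|X|\le\omega/\delta+\sqrt n$. Then, uniformly in $R$ and $X$,
$$\Pr(\text{all vertices reach }X\text{ in }\mathbb D_R)=\Delta\,\big(1+O(e^{-c\omega})+o(1)\big).$$

*Proof.* A *sink* is a strong component that no arc leaves. All vertices reach $X$ if and only if every sink meets $X$. A sink is either a trap or *complex*, meaning that it has more arcs than vertices.

Since $|X|=o(n\delta)$, Lemma 9 shows that with probability $(1+o(1))\Delta$ there is no trap inside $R\setminus X$. Let $p_S$ be the probability that $S$ is a complex sink. This event depends only on the arcs with tail in $S$. By Lemma 9 and a union bound, it is enough to prove
$$\sum_{S\subseteq R\setminus X}p_S\,e^{C|S|/(n\delta)}=O(e^{-c\omega})+o(1).\tag{5.7}$$

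*Small sinks.* Put $x_u=td_R(u)$. Then
$$\sum_{|S|=j}p_S=\sum_{r\ge1}\frac1{j!\,(j+r)!}\sum_\Gamma\sum_\phi t^{j+r}\prod_{i=1}^j\frac{a(x_{\phi(i)})}{x_{\phi(i)}}.$$
Here $\Gamma$ runs over strongly connected multidigraphs on $[j]$ with $j+r$ labelled arcs, and $\phi$ runs over embeddings of $\Gamma$ in $H[R]$.

Choose a spanning out-tree of $\Gamma$, in which vertex $i$ has $c_i$ children. It has at most $r+1$ leaves, because each leaf is the tail of a non-tree arc. Also $\sum_i(c_i-1)=-1$. Drop every constraint on $\phi$ except adjacency along the tree, and write $t\mathbf 1_{u\sim w}=x_uP_R(u,w)$ on each tree arc. Since $cnt\le x_u\le nt$, the sum over $\phi$ is at most
$$n\,t^{r+1}e^{-c\delta j}\max_\phi\prod_ix_{\phi(i)}^{c_i-1}\le(Ct)^re^{-c\delta j}.$$

Let $\mathcal N(j,r)$ be the number of digraphs $\Gamma$, divided by $j!(j+r)!$. Suppressing the vertices whose in-degree and out-degree are both 1 leaves $p\le2r$ vertices and $q=p+r$ arcs. For $r\le j$ this gives
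$$\mathcal N(j,r)\le\sum_{p=1}^{2r}\frac{p^{2q}}{p!\,q!}\binom{j+r-1}{q-1}\le(Cr)^r\Big(\frac{2j}r\Big)^{3r-1}\le\frac1j\Big(\frac{Cj^3}{r^2}\Big)^r.$$
For $r>j$ we use $\mathcal N(j,r)\le j^{2(j+r)}/(j!(j+r)!)\le(Cj)^r$.

Now $\sum_{r\ge1}(z/r^2)^r\le ze^{2\sqrt z}$. If $\varepsilon$ is a small enough constant and $j\le\varepsilon n\delta$, it follows that
$$\sum_{|S|=j}p_S\le Ctj^2\exp\big(Cj\sqrt{tj}-c\delta j\big)\le Ctj^2e^{-c\delta j/2}.$$
Since $1/(n\delta)=o(\delta)$, these sets contribute $O(t/\delta^3)=O(1/\kappa)$ to (5.7).

*Large sinks.* Let $\varepsilon n\delta\le j\le n$ and $u\in R\setminus X$. Explore the set reachable from $u$ in rounds. A round starts at a reached but unprocessed vertex, processes it by revealing all its outgoing arcs, and continues at the head of its first arc. The round ends after $L$ vertices have been processed, or when that head has already been processed.

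Given the past, a round reveals an arc into $u$ with probability $O(1/n)$.

Let $\varepsilon'$ be a small constant. Suppose that $X$ has not been reached and that at most $\varepsilon'n$ vertices have been processed. Then the next round reveals an arc into $X$ with probability at least $c|X|/n$. Indeed, by (5.4), the walks of length at most $L$ from its starting vertex to $X$ have total weight at least $c|X|/n$. Those that repeat a vertex, or have an interior vertex that is processed or lies in $X$, have weight $O(\varepsilon'|X|/n)$. The remaining walks describe disjoint events.

Suppose that $u$ lies in a sink that avoids $X$ and has size in $[j,2j]$. Then there are between $j/L$ and $2j$ rounds, some round reveals an arc into $u$, and the first $\lfloor\varepsilon'j/L\rfloor$ rounds avoid $X$. This has probability at most $C(j/n)e^{-cj|X|/n}$. Summing over $u$ and dividing by $j$ gives
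$$\sum_{S\cap X=\emptyset,\ j\le|S|\le2j}p_S\le Ce^{-c\omega j/(n\delta)}.$$
Sum over $j=2^i\varepsilon n\delta$ with $i\ge0$. For large $\omega$, these sets contribute $O(e^{-c\omega})$ to (5.7). ∎

### 5.3. Proof of Theorem 3(i)

Explore $\mathbb D_V$ backwards from $o$, starting with $R=V$ and $X=\{o\}$. In each step, choose $u\in X$, add to $X$ the vertices of $R\setminus X$ that have an arc to $u$, and delete $u$ from both $X$ and $R$. Stop at the first time $\tau$ at which $X=\emptyset$, or $|X|\ge\omega/\delta$, or $\lceil n/\sqrt\kappa\rceil$ steps have been made.

Given the history, the arcs with tail in $R\setminus X$ are distributed as in $\mathbb D_R$. All vertices reach $o$ exactly when all vertices of $R\setminus X$ reach $X$.

In one step, each neighbour $w\in R\setminus X$ of $u$ joins $X$ independently with probability
$$\frac{1-e^{-t}}{1-e^{-td_R(w)}}=O(1/n).$$
So the random factor that equals $e^{-td_R(w)}$ if $w$ joins, and 1 otherwise, has mean exactly $e^{-t}$. Consider
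$$Z=1-\exp\Big(-t\sum_{w\in X}d_R(w)\Big),\qquad Z_0=1-e^{-td_o}\asymp\delta.$$

If the degrees $d_R$ are frozen, a step multiplies $1-Z$ by a factor with mean $e^{td_X(u)}=1+O_\omega(1/n)$. Updating the degrees changes $Z$ by at most $t$ times the new value of $|X|$. Hence $Z$ has conditional drift $O_\omega(1/n)$.

With probability at least $c$ no vertex joins, and then $Z$ falls by at least $c_\omega\delta$. Since $1/n=o(\delta^2)$, the nonnegative process $Z(1-Z)$ has conditional drift at most $-c_\omega\delta^2$. Optional stopping gives
$$\mathbb E\tau=O_\omega(1/\delta),\qquad\mathbb EZ_\tau=Z_0+O_\omega(1/(n\delta))=(1+o(1))Z_0.$$

By Markov's inequality, the step limit is reached with probability $O_\omega(\delta/\sqrt\kappa)=o(\delta)$. The probability that more than $\sqrt n$ vertices join in some step is $O(ne^{-\sqrt n})=o(\delta)$. Also $Z=0$ when $X=\emptyset$, and $Z\ge1-e^{-c\omega}$ when $|X|\ge\omega/\delta$.

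So the exploration stops in a state covered by Lemma 10 with probability $Z_0(1+O(e^{-c\omega})+o(1))$. Otherwise, except with probability $o(\delta)$, it stops with $X=\emptyset$, and then some vertex does not reach $o$. Therefore
$$\mathcal Q=Z_0\,\Delta\,\big(1+O(e^{-c\omega})+o(1)\big).$$
Letting $\omega\to\infty$ proves (5.1) when $nt=O(1)$.

Finally, suppose that $nt\to\infty$. We have
$$0\le-\log\Delta=\sum_{j\ge1}\frac{\operatorname{tr}(W_V^j)}j\le C\sum_{j\ge1}a(\gamma nt/2)^j,$$
so the right side of (5.1) tends to 1, uniformly in $n$, as $nt\to\infty$. The conditioned Poisson law is stochastically increasing in its parameter, so $\mathcal Q$ increases with $t$. Comparison with $t=K/n$, for arbitrarily large fixed $K$, gives $\mathcal Q\to1$. The general case follows by passing to subsequences. ∎

### 5.4. Proof of Theorem 3(ii)

Write $t_0$ for the value of $t$ in the statement, and put $\Sigma^2=\sum_uv(t_0d_u)$. Then
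$$\Sigma^2\asymp k\asymp n^2t_0\min(nt_0,1),$$
so $t_0n^{3/2}\to\infty$. Since $t_0=O(m/n^2)$ and $m=o(n^{4/3})$, we have $mt_0^2=o(1)$. Considering the cases $nt_0\le1$ and $nt_0>1$ separately gives $mt_0=o(\sqrt k)$.

By (i), uniformly for $t_0/2\le t\le2t_0$,
$$E(t):=C_H(e^t-1)\sim\Delta(t)\prod_u2\sinh(td_u/2).\tag{5.8}$$
Put $F(z)=e^{-mz}E(t_0e^z)/E(t_0)$. By (5.6), (5.8) and Taylor's theorem, $F(\xi/\Sigma)\to e^{\xi^2/2}$ locally uniformly for real $\xi$.

The Taylor coefficients of $E$ are nonnegative, so $|F(z)|\le F(\operatorname{Re}z)$. Vitali's theorem now gives $F(i\xi/\Sigma)\to e^{-\xi^2/2}$. Hence at $\varphi=\xi/\Sigma$ the integrand of (1.2) is
$$E(t_0)\,t_0^{-m}e^{-mt_0/2}\big(e^{-\xi^2/2}+o(1)\big).$$

It remains to find a dominating function. For $t_0/2\le t\le t_0$, (5.6) and (5.8) give
$$U_H(e^t)\asymp t_0\,\Delta(t_0)\,e^{-nt/2}\prod_ud_u\,s(td_u).$$
Apply this at $t_1=t_0\max(\cos\varphi,1/2)$, for which $t_0-t_1\asymp t_0\varphi^2$. On the circle $|t|=t_0$ we have $\operatorname{Re}t\le t_1$ and
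$$|e^t-1|^{-k-2}\asymp t_0^{-k-2}e^{-k\operatorname{Re}t/2}.$$
By (1.3), the modulus of the integrand, divided by its value at $\varphi=0$, is at most
$$C\exp(-ck\varphi^2+Cmt_0\varphi^2)\le Ce^{-c'\xi^2}.$$
Dominated convergence gives
$$c_H(m)\sim\frac{E(t_0)\,t_0^{-m}e^{-mt_0/2}}{\Sigma\sqrt{2\pi}},$$
and (5.8) completes the proof. ∎
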